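# The harmonic functional calculus on the S-spectrum by division with remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombo, De Martino, Pinton and Sabadini proved an integral representation for axially harmonic functions, built a functional calculus on it, and obtained Riesz projectors and a product rule for the $F$-functional calculus. We derive all these results from one division by a quadratic polynomial. If $f=a+zb+Qh$, where $Q(z)=z^2-(T+\overline T)z+T\overline T$, then the $S$-calculus, the harmonic calculus and the $F$-calculus of $f$ are
$$a+Tb,\qquad -2b,\qquad -4h(T).$$
The proofs use only one-variable complex analysis and basic facts on commutative Banach algebras. We also determine exactly when the harmonic calculus depends only on the harmonic function and not on the chosen primitive.

## 1. Statement and previous work

### Notation

Write $q=q_0+\underline q=\sum_{\ell=0}^3q_\ell e_\ell\in\mathbb H$, with $e_0=1$. Let $\mathbb S=\{J\in\mathbb H:J^2=-1\}$ and $\mathbb C_J=\mathbb R+J\mathbb R$. The Fueter operator acts from the left and from the right by
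$$\mathcal Df=\sum_{\ell=0}^3 e_\ell\,\partial_\ell f,\qquad f\mathcal D=\sum_{\ell=0}^3(\partial_\ell f)\,e_\ell .$$

A set is *axially symmetric* if it is a union of spheres $u+\mathbb Sv$. A function on an axially symmetric open set is *left slice hyperholomorphic* if
$$f(u+Jv)=\alpha(u,v)+J\beta(u,v)\qquad(J\in\mathbb S),$$
where $\alpha,\beta$ are differentiable $\mathbb H$-valued solutions of the Cauchy–Riemann equations, with $\alpha$ even and $\beta$ odd in $v$. *Right* slice hyperholomorphic functions have the form $\alpha+\beta J$. The function is *intrinsic* if $\alpha,\beta$ are real.

A *slice Cauchy domain* is an axially symmetric open set $U$ such that each $\partial(U\cap\mathbb C_J)$ is a finite disjoint union of piecewise $C^1$ Jordan curves. As in the Cauchy formula used in [1], these domains are taken to be bounded. Put $ds_J=ds\,(-J)$.

Let $X=X_{\mathbb R}\otimes\mathbb H$, where $X_{\mathbb R}$ is a real Banach space. The bounded right linear operators on $X$ form the algebra $\mathcal B(X)=\mathcal B(X_{\mathbb R})\otimes\mathbb H$. Throughout, $T=\sum_{\ell=0}^3T_\ell e_\ell$ has commuting components $T_\ell\in\mathcal B(X_{\mathbb R})$. The spectrum of $T_\ell$ means that of its complexification. Set
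$$\overline T=2T_0-T,\qquad N=T\overline T=\sum_{\ell=0}^3T_\ell^2,\qquad Q(s)=s^2-2T_0s+N .$$
The *$S$-spectrum* $\sigma_S(T)$ is the set of $s\in\mathbb H$ for which $Q(s)$ is not invertible in $\mathcal B(X)$.

Let $U\supset\sigma_S(T)$ be a slice Cauchy domain, and let $f$ be left slice hyperholomorphic near $\overline U$. The $S$-calculus, the harmonic calculus and the $F$-calculus are defined by
$$
\begin{aligned}
\mathsf Sf&=\frac1{2\pi}\int_{\partial(U\cap\mathbb C_J)}(s-\overline T)\,Q(s)^{-1}\,ds_J\,f(s),\\
\mathsf Hf&=-\frac1{\pi}\int_{\partial(U\cap\mathbb C_J)}Q(s)^{-1}\,ds_J\,f(s),\\
\mathsf Ff&=-\frac2{\pi}\int_{\partial(U\cap\mathbb C_J)}(s-\overline T)\,Q(s)^{-2}\,ds_J\,f(s).
\end{aligned}\tag{1}
$$
In [1] they are written $f(T)$, $\mathcal Df(T)$ and $\Delta f(T)$. For right slice hyperholomorphic $f$, reverse the order of the factors in each integrand.

### The theorem

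The following statement collects the main results of [1], from Sections 4, 5, 7 and 9 of that paper.

**Theorem 1** (Colombo–De Martino–Pinton–Sabadini).

**(A) Integral representation.** *Let $f$ be left slice hyperholomorphic on $W$. Then $\mathcal Df$ is harmonic. For every slice Cauchy domain $U$ with $\overline U\subset W$ and every $J\in\mathbb S$,*
$$\mathcal Df(q)=-\frac1\pi\int_{\partial(U\cap\mathbb C_J)}(s^2-2q_0s+|q|^2)^{-1}\,ds_J\,f(s),\qquad q\in U .$$

**(B) Independence of the contour.** *The integrals (1) depend neither on $U$ nor on $J$.*

**(C) Product rule.** *If $f$ is intrinsic and $g$ is left slice hyperholomorphic near $\sigma_S(T)$, then*
$$\mathsf F(fg)=\mathsf Ff\;\mathsf Sg+\mathsf Sf\;\mathsf Fg-\mathsf Hf\;\mathsf Hg .$$

*For the last two parts, assume that $T_0=0$ and that $T_1,T_2,T_3$ have real spectrum.*

**(D) Independence of the primitive.** *If $f,g$ are left slice hyperholomorphic and $\mathcal Df=\mathcal Dg$ near $\sigma_S(T)$, then $\mathsf Hf=\mathsf Hg$.*

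**(E) Riesz projectors.** *Let $G$ be a slice Cauchy domain with $\partial G\cap\sigma_S(T)=\emptyset$. Then*
$$P=\frac1{2\pi}\int_{\partial(G\cap\mathbb C_J)}s\,ds_J\,Q(s)^{-1}=\frac1{2\pi}\int_{\partial(G\cap\mathbb C_J)}Q(s)^{-1}\,ds_J\,s$$
*depends on $G$ only through $G\cap\sigma_S(T)$, and satisfies $P^2=P$ and $PT=TP$.*

*The right-sided versions of (A)–(D) also hold, with $f\mathcal D$ in place of $\mathcal Df$. In (C) one then takes $f$ right slice hyperholomorphic and $g$ intrinsic.*

### Previous proofs

In [1], part (A) comes from the slice Cauchy formula and identities for the $F$-kernel. The harmonic case of (B) uses the slice Cauchy formula on an unbounded domain and a double integral over two different slices. Parts (C) and (E) use two-variable noncommutative resolvent equations, double integrals and an auxiliary integral identity. Parts (D) and (E) also need a vanishing lemma, which is deduced from McIntosh's monogenic functional calculus.

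Shorter routes are known for two pieces.

* Perotti [2] showed that $\mathcal Df$ is $-2$ times the spherical derivative of $f$, and that the spherical derivative is harmonic. Part (A) follows from this by a residue computation.
* Gantner [3], Vasilescu [4], and Benabdi and Barraa [5] related the $S$-calculus to the complex Riesz–Dunford calculus.

For (C)–(E), the later treatments that I know keep the original method. Colombo, Pinton and Schlosser [6, Theorem 3.9] give a unified proof of the product rules for a class of unbounded operators, using resolvent identities and an integral identity. The paper [7] obtains independence of the primitive from the monogenic calculus. It therefore assumes that all components have real spectrum and that one of them is zero. The 2026 paper [8] treats the analogous product rules and projectors in dimension five, again through resolvent equations and with a vanishing component.

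### What is new

The main contribution is the proof of Theorem 1. The lemma in Section 3 identifies the three calculi in terms of the remainder and quotient of one division. The product rule then follows by multiplying two linear polynomials. The vanishing lemma becomes the observation that an even function has an even remainder. The proof uses no resolvent equation, double integral, slice Cauchy formula, Fueter theorem or monogenic calculus.

Theorem 2, in Section 5, is a supplement and is not needed for Theorem 1. It gives a necessary and sufficient condition for (D), and shows that (D) and (E) do not require a vanishing component. To my knowledge it is new.

The ingredients have the following sources. The passage to complex functions in Section 2 is in the spirit of [3–5]. The division formula is the classical one behind Hermite interpolation and Weierstrass division. When $T$ is a single quaternion, the division is the first step of Stoppato's spherical expansion, which she also used to compute derivatives [9, Section 6].

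We use Cauchy's theorem and formula for Banach-space-valued holomorphic functions. For (D), (E) and Theorem 2 we also use Gelfand's criterion: an element of a commutative unital complex Banach algebra is invertible if and only if no character vanishes on it.

## 2. Reduction to one complex variable

**Functions.** Expand $\alpha$ and $\beta$ in the basis $(e_\ell)$. This writes a left slice hyperholomorphic function as $\sum f_\ell e_\ell$, and a right one as $\sum e_\ell f_\ell$, with all $f_\ell$ intrinsic. The constants $e_\ell$ factor out of the formulas in (A), (B) and (C), so it suffices to prove those parts for intrinsic functions. We identify an intrinsic $f$ with the holomorphic function $\alpha+i\beta$. This identification respects products.

**Operators.** Let $\mathcal A$ be the bicommutant of $\{T_0,\dots,T_3\}$ in $\mathcal B(X_{\mathbb R})$. It is a commutative unital real Banach algebra containing the $T_\ell$. Its elements commute with $T$, $\overline T$ and all quaternions. Let $\mathcal A_{\mathbb C}=\mathcal A+i\mathcal A$ be its complexification, with conjugation $(a+ib)^*=a-ib$. For each $J\in\mathbb S$, the substitution $i\mapsto J$ identifies $\mathcal A_{\mathbb C}$ with $\mathcal A+J\mathcal A$ and fixes $\mathcal A$.

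Suppose $s\in\mathbb C_J$ and $Q(s)$ is invertible in $\mathcal B(X)$. The inverse commutes with $J$, and with every real operator that commutes with all the $T_\ell$. Hence it lies in $\mathcal A+J\mathcal A$. So, for every $J$, the set $\sigma_S(T)\cap\mathbb C_J$ corresponds to
$$\sigma=\{z\in\mathbb C:\ Q(z)\text{ is not invertible in }\mathcal A_{\mathbb C}\}.$$
This set is closed and invariant under conjugation. It is bounded because $z^{-2}Q(z)\to1$ at infinity.

**Integrals.** Call an $\mathcal A_{\mathbb C}$-valued function *symmetric* if $f(\bar z)=f(z)^*$. Let $\mathcal O$ be the commutative algebra of symmetric holomorphic functions near $\sigma$, where two functions are identified if they agree near $\sigma$. It contains the intrinsic functions. For $k=f/Q^m$ with $f\in\mathcal O$, put
$$\operatorname{Res}k=\frac1{2\pi i}\int_{\partial V}k(z)\,dz .$$
Here $V\supset\sigma$ is a bounded, conjugation-invariant Cauchy domain whose closure lies in the domain of $f$. By Cauchy's theorem the choice of $V$ is irrelevant. Conjugation reverses both the orientation of $\partial V$ and the sign of $i$, so $(\operatorname{Res}k)^*=\operatorname{Res}k$. Thus
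$$\operatorname{Res}k\in\mathcal A .$$

Let $f$ be intrinsic. Take the constant $\overline T$ outside the integrals (1). All remaining factors lie in the commutative algebra $\mathcal A+J\mathcal A$. Therefore both the left and the right integrals are given by
$$
\begin{aligned}
\mathsf Sf&=\operatorname{Res}\frac{zf}{Q}-\overline T\operatorname{Res}\frac fQ,\qquad\quad
\mathsf Hf=-2\operatorname{Res}\frac fQ,\\
\mathsf Ff&=-4\Big(\operatorname{Res}\frac{zf}{Q^2}-\overline T\operatorname{Res}\frac f{Q^2}\Big).
\end{aligned}\tag{2}
$$
Neither $U$ nor $J$ appears in (2). **This proves (B).** From now on we use (2) to define $\mathsf S,\mathsf H,\mathsf F$ on all of $\mathcal O$.

## 3. Division by $Q$

**Lemma.** *Every $f\in\mathcal O$ can be written as*
$$f=a+zb+Qh,\qquad a,b\in\mathcal A,\quad h\in\mathcal O. \tag{3}$$
*For any such decomposition,*
$$\mathsf Sf=a+Tb,\qquad \mathsf Hf=-2b,\qquad \mathsf Ff=-4\,\mathsf Sh. \tag{4}$$

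*Proof.* Since $Q(w)-Q(z)=(w-z)(w+z-2T_0)$, we have
$$\frac1{w-z}=\frac{w-2T_0}{Q(w)}+\frac{z}{Q(w)}+\frac{Q(z)}{(w-z)Q(w)}\qquad(w\in\partial V,\ z\in V).$$
Inserting this into Cauchy's formula for $f(z)$ gives (3), with
$$a=\operatorname{Res}\frac{(z-2T_0)f}{Q},\qquad b=\operatorname{Res}\frac fQ,\qquad h(z)=\frac1{2\pi i}\int_{\partial V}\frac{f(w)\,dw}{(w-z)Q(w)} .$$
The function $h$ is holomorphic on $V$. Conjugating the integral as above shows that it is symmetric.

Now take any decomposition (3). At infinity, $Q^{-1}=z^{-2}+2T_0z^{-3}+O(|z|^{-4})$. Integration over a large circle gives
$$\operatorname{Res}\frac1Q=0,\qquad \operatorname{Res}\frac zQ=1,\qquad \operatorname{Res}\frac{z^2}Q=2T_0,\qquad \operatorname{Res}\frac{z^j}{Q^2}=0\quad(j=0,1,2).$$
Also $\operatorname{Res}h=\operatorname{Res}(zh)=0$, by Cauchy's theorem. Hence
$$\operatorname{Res}\frac fQ=b,\qquad \operatorname{Res}\frac{zf}Q=a+2T_0b,\qquad \operatorname{Res}\frac{z^jf}{Q^2}=\operatorname{Res}\frac{z^jh}{Q}\quad(j=0,1).$$
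Substitute these into (2) and use $2T_0-\overline T=T$. ∎

## 4. Proof of the remaining parts of Theorem 1

### Proof of (A)

Let $f$ be intrinsic and fix $p\in U$. Apply the lemma with $X_{\mathbb R}=\mathbb R$ and $T=p$, so that $\mathcal A=\mathbb R$. By (4), the right-hand side of (A) at $p$ equals $-2b$. Reading (3) in every plane $\mathbb C_J$ gives, for quaternions $q$ near $p$,
$$f(q)=a+qb+Q(q)h(q),\qquad Q(q)=(q-p_0)^2+|\underline p|^2 .$$
Here $Q(p)=0$, and $h$ is intrinsic and hence continuous. So $\partial_\ell(Qh)(p)=(\partial_\ell Q)(p)\,h(p)$.

We have $(\partial_0Q)(p)=2\underline p$, and $(\partial_\ell Q)(p)=e_\ell\underline p+\underline pe_\ell=-2p_\ell$ for $\ell\ge1$. Thus $Qh$ contributes nothing to $\mathcal Df(p)$. It contributes nothing to $(f\mathcal D)(p)$ either, since $h(p)$ commutes with $\underline p$. As $\sum_{\ell=0}^3e_\ell^2=-2$, we obtain
$$\mathcal Df(p)=(f\mathcal D)(p)=-2b,\qquad f(p)=a+pb. \tag{5}$$
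This proves the integral representation.

In complex form, with $V$ corresponding to $U\cap\mathbb C_J$, the representation reads
$$\mathcal Df(q)=-\frac1{\pi i}\int_{\partial V}\frac{f(z)}{\rho}\,dz,\qquad \rho=(q_0-z)^2+q_1^2+q_2^2+q_3^2 .$$
For $q\in U$ and $z\in\partial V$ we have $\rho\neq0$. In the variable $q$, we have $\sum_\ell(\partial_\ell\rho)^2=4\rho$ and $\Delta\rho=8$. Hence
$$\Delta\rho^{-1}=2\rho^{-3}\cdot4\rho-8\rho^{-2}=0 .$$
Differentiation under the integral shows that $\mathcal Df$ is harmonic on $U$. Every point of $W$ lies in such a $U$. ∎

### Proof of (C)

Let $f,g\in\mathcal O$. Write $f=r+Qh$ and $g=t+Qk$, with $r=a+zb$ and $t=c+zd$. Then $rt=u+bd\,Q$, where
$$u=(ac-Nbd)+z\,(ad+bc+2T_0bd). \tag{6}$$
So a division of $fg$ by $Q$ is
$$fg=u+Q\,(hg+rk+bd).$$
Since $T$ commutes with $\mathcal A$ and $T^2-2T_0T+N=0$, the first formula in (4) gives
$$\mathsf S(fg)=u(T)=r(T)\,t(T)=\mathsf Sf\;\mathsf Sg. \tag{7}$$
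Thus $\mathsf S$ is multiplicative on $\mathcal O$. Since $\mathsf Sr=\mathsf Sf$, the other two formulas in (4) give
$$\mathsf F(fg)=-4\,(\mathsf Sh\;\mathsf Sg+\mathsf Sf\;\mathsf Sk+bd)=\mathsf Ff\;\mathsf Sg+\mathsf Sf\;\mathsf Fg-\mathsf Hf\;\mathsf Hg .\qquad∎$$

### Proof of (D) and (E)

Both parts follow from this claim:
$$\mathsf H\chi=0\quad\text{for every real-valued, locally constant }\chi\in\mathcal O. \tag{8}$$

*Proof of (8).* For nonreal $\lambda$, the inverse of $T_\ell-\lambda$ exists by hypothesis. It lies in $\mathcal A_{\mathbb C}$ because $\mathcal A$ is a bicommutant. Hence every character $\tau$ of $\mathcal A_{\mathbb C}$ is real on the $T_\ell$, and $\tau(N)\ge0$. Since $T_0=0$, we have $Q=z^2+N$, so Gelfand's criterion gives $\sigma\subset i\mathbb R$.

For $z\in\sigma$ it follows that $\chi(-z)=\chi(\bar z)=\chi(z)$. Being locally constant, $\chi$ is even near $\sigma$. The polynomial $Q$ is also even. So if $\chi=a+zb+Q(z)h(z)$, then also $\chi=a-zb+Q(z)h(-z)$. By (4), $\mathsf H\chi=-2b=2b$, which proves (8).

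*Proof of (D).* By linearity we may assume $\mathcal Df=0$ and prove $\mathsf Hf=0$. Write $f=\sum f_\ell e_\ell$ with $f_\ell$ intrinsic. By (5) each $\mathcal Df_\ell$ is real, so each vanishes. By (5) again, $b=0$ at every point $p$, so $f_\ell$ is real-valued. A real-valued holomorphic function is locally constant. Now (8) gives $\mathsf Hf=\sum(\mathsf Hf_\ell)e_\ell=0$. In the right-sided case, put the $e_\ell$ on the left.

*Proof of (E).* Let $\chi\in\mathcal O$ equal $1$ near the part of $\sigma$ corresponding to $G\cap\sigma_S(T)$, and $0$ near the rest of $\sigma$. Under the identification of Section 2, both integrals in (E) equal $\operatorname{Res}(z\chi/Q)$. This operator depends on $G$ only through $G\cap\sigma_S(T)$. It lies in $\mathcal A$, so it commutes with $T$.

By (8), $\operatorname{Res}(\chi/Q)=0$, so (2) gives $P=\mathsf S\chi$. Since $\chi^2=\chi$, formula (7) gives $P^2=P$. ∎

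This completes the proof of Theorem 1.

**Remark.** The product rule for the harmonic calculus in [1, Section 8] also follows. For $f$ intrinsic and $g$ left slice hyperholomorphic, it states
$$2\big[\mathsf H(qfg)-\overline T\,\mathsf H(fg)\big]=\mathsf Sf\,\big[\mathsf H(qg)-\overline T\,\mathsf Hg\big]+\big[\mathsf H(qf)-(\mathsf Hf)\overline T\big]\,\mathsf Sg .$$
By (2), the three brackets are $-2\mathsf S(fg)$, $-2\mathsf Sg$ and $-2\mathsf Sf$. The identity is therefore (7).

## 5. The exact condition for independence of the primitive

**Theorem 2.** *Let $T$ be any bounded operator with commuting components. The following are equivalent.*

1. *The conclusion of (D) holds: $\mathsf Hf$ depends only on $\mathcal Df$.*
2. *For every character $\tau$ of $\mathcal A_{\mathbb C}$, the two roots of $z^2-2\tau(T_0)z+\tau(N)$, viewed in a plane $\mathbb C_J$, lie in the same connected component of $\sigma_S(T)$.*

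*These conditions imply the conclusion of (E). They hold whenever $T_0,T_1,T_2,T_3$ all have real spectrum.*

*Proof.* The proofs of (D) and (E) used the hypotheses on $T$ only through (8). Conversely, condition 1 implies (8), because $\mathcal D$ annihilates locally constant functions. So we must show that (8) is equivalent to condition 2.

Call a locally constant $\chi\in\mathcal O$ with values in $\{0,1\}$ an *indicator*. Since $\sigma$ is compact, each function in (8) is a finite real combination of indicators. Since the spheres $u+\mathbb Sv$ are connected, indicators correspond exactly to the open-and-closed subsets of $\sigma_S(T)$.

The roots $\lambda,\mu$ attached to a character $\tau$ lie in $\sigma$, because $\tau$ vanishes on $Q(\lambda)$ and $Q(\mu)$. Two points of a compact Hausdorff space lie in the same component if and only if no open-and-closed set separates them. It therefore suffices to prove, for an indicator $\chi=a+zb+Qh$, that
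$$b=0\iff \chi(\lambda)=\chi(\mu)\ \text{ for every }\tau .$$
Applying $\tau$ to the division gives
$$\chi(z)=\tau(a)+z\,\tau(b)+(z-\lambda)(z-\mu)\,\tau(h(z)). \tag{9}$$
If $b=0$, then $\chi(\lambda)=\tau(a)=\chi(\mu)$.

Conversely, suppose $\chi(\lambda)=\chi(\mu)$ for every $\tau$. Then (9) gives $\tau(b)=0$: evaluate at the two roots if they differ, and differentiate at $\lambda$ if they coincide. It follows that $\tau(a)\in\{0,1\}$. Since $\chi^2=\chi$, formulas (4) and (6) give
$$(2a+2T_0b-1)\,b=0 .$$
Every character takes the value $\pm1$ on the first factor. That factor is therefore invertible, and $b=0$.

Finally, suppose all $T_\ell$ have real spectrum. As in the proof of (8), all $\tau(T_\ell)$ are real. The roots are then
$$\tau(T_0)\pm i\big(\tau(T_1)^2+\tau(T_2)^2+\tau(T_3)^2\big)^{1/2}.$$
They lie on one sphere of $\sigma_S(T)$, so condition 2 holds. ∎

**Example.** Some hypothesis is needed in (D) and (E). Let $X_{\mathbb R}=\mathbb R^2$ and $T=Ke_1$, where $K^2=-1$. Then $Q=z^2-1$ and $\sigma_S(T)=\{1,-1\}$. Let $\chi$ equal $1$ near $1$ and $0$ near $-1$. Then $\mathcal D\chi=0$, but $\mathsf H\chi=-1$. For a small ball $G$ around $1$, the operator $P$ equals $\tfrac12$, which is not a projection.

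## References

[1] F. Colombo, A. De Martino, S. Pinton, I. Sabadini, *Axially harmonic functions and the harmonic functional calculus on the S-spectrum*, arXiv:2205.08162.

[2] A. Perotti, *Slice regularity and harmonicity on Clifford algebras*, arXiv:1801.03045.

[3] J. Gantner, *Operator theory on one-sided quaternionic linear spaces: intrinsic S-functional calculus and spectral operators*, arXiv:1803.10524.

[4] F.-H. Vasilescu, *Analytic functional calculus in quaternionic framework*, arXiv:1902.03850; *Spectrum and analytic functional calculus for Clifford operators via stem functions*, arXiv:2008.07161.

[5] E. H. Benabdi, M. Barraa, *A new approach to the S-functional calculus*, arXiv:2005.10136.

[6] F. Colombo, S. Pinton, P. Schlosser, *The $H^\infty$-functional calculi for the quaternionic fine structures of Dirac type*, arXiv:2312.02064.

[7] F. Colombo, A. De Martino, S. Pinton, *Harmonic and polyanalytic functional calculi on the S-spectrum for unbounded operators*, arXiv:2304.09980.

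[8] F. Colombo, A. De Martino, J. Marques Da Costa, *The resolvent equations for the harmonic and bi-harmonic functional calculi in dimension five*, arXiv:2603.15349.

[9] C. Stoppato, *A new series expansion for slice regular functions*, arXiv:1110.4227.
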